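\documentclass{amsart}

\usepackage{amssymb}

\title[Fibered covers of degree four]{Fibered covers of degree four for ideal
right-angled polyhedra and augmented links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\begin{abstract}
The reflection orbifold of every ideal right-angled hyperbolic polyhedron is
shown to have a manifold cover of degree four which fibers over the circle. No
smaller degree is possible. Every hyperbolic fully augmented link complement is
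also shown to have a fibered cover of degree at most four. For right-angled
Coxeter groups on connected bipartite graphs, the corresponding subgroup of
index four fibers algebraically exactly when the graph is rigid in the sense of
rank two matrix completion.
\end{abstract}

\maketitle

\section{Introduction}

A $3$--manifold is \textit{fibered} if it is a surface bundle over the circle.
Thurston asked whether every hyperbolic $3$--manifold of finite volume has a
fibered finite cover \cite{thurston}, and the work of Agol and Wise shows that
it does \cite{agolcriteria, agolhaken, wise}. A finite volume hyperbolic
$3$--orbifold $\OO$ therefore has a well defined invariant $d(\OO)$, the least
degree of a fibered manifold cover. The existence proofs pass to an unspecified
depth in a tower of covers. They leave open the problem of finding the fibered
cover and bounding its degree. In this paper, that problem will be solved for
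two standard families, and in both the bound turns out to be independent of the
volume.

The first family consists of the quotients of $\HH^3$ by the reflection groups
of ideal right-angled polyhedra. The second consists of the complements of
hyperbolic fully augmented links, from which every hyperbolic link complement in
$S^3$ can be obtained by Dehn filling. A fully augmented link complement is a
union of two ideal right-angled polyhedra, but it need not be commensurable with
any reflection orbifold \cite{cdw}, so it requires a separate argument.

Virtual fibering was proved for reflection orbifolds by Agol
\cite{agolcriteria}, and for augmented links by Chesebro, DeBlois and Wilton
\cite{cdw}, in both cases with no bound on the degree. Gir\~ao determined when
one particular spanning surface of an augmented link is a fiber \cite{girao}.
Jankiewicz, Norin and Wise set out to find explicit fibrations for right-angled
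reflection groups by Bestvina--Brady Morse theory \cite{jnw}. They showed that
the commutator subgroup fibers if the defining graph carries what they call a
legal system. They also showed, using Tutte's non-Hamiltonian graph, that there
is an ideal right-angled polyhedron for which their method fails in every finite
cover. Jankiewicz and Miri have recently given bipartite graphs for which the
method continues to fail under the standard operations for passing to Coxeter
subgroups of finite index \cite{jm}.

The results below apply to all of these examples. In each of them the commutator
subgroup does fiber, and so does a subgroup of index four.

\section{Summary of results}

Theorems~\ref{polyhedra} and \ref{links} concern hyperbolic $3$--manifolds, and
Theorem~\ref{bipartite} concerns Coxeter groups. Each is preceded by the
terminology it needs. Throughout, a cusped manifold will be replaced by the
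compact manifold obtained by removing open cusp neighborhoods.

An \textit{ideal right-angled polyhedron} is a convex polyhedron
$\PP\subset\HH^3$ of finite volume with all vertices at infinity and all
dihedral angles $\pi/2$. Its vertices have degree four, so its faces have a
checkerboard coloring by black and white. Let $\Gamma(\PP)$ be the reflection
group of $\PP$. Sending the black generators to $(1,0)$ and the white generators
to $(0,1)$ defines an epimorphism $\Gamma(\PP)\to(\ZZ/2)^2$. It is injective on
the stabilizer of every point of $\HH^3$, so the quotient of $\HH^3$ by its
kernel is a manifold. This manifold is the \textit{checkerboard cover}
$M(\PP)$.

\begin{theorem}\label{polyhedra}
If $\PP$ is an ideal right-angled polyhedron, then $M(\PP)$ is fibered.
Consequently
$$d\bigl(\HH^3/\Gamma(\PP)\bigr)=4.$$
\end{theorem}

The kernel contains the commutator subgroup of $\Gamma(\PP)$ and has index two
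in the orientation preserving subgroup. Since a finite cover of a fibered
manifold is fibered, the theorem has the following consequence.

\begin{corollary}
The cover of $\HH^3/\Gamma(\PP)$ corresponding to the commutator subgroup is
fibered. Every orientable manifold $M$ which finitely covers $\HH^3/\Gamma(\PP)$
has $d(M)\leq 2$.
\end{corollary}

Theorem~\ref{polyhedra} will be proved in Section~\ref{S:polyhedra}, using a
criterion established in Section~\ref{S:criterion}.

A \textit{fully augmented link} is obtained from a link diagram by encircling
the two strands of each twist region with an unknotted \textit{crossing circle}
and then removing all full twists. At most one crossing remains in each twist
region. Each crossing circle bounds a \textit{crossing disk}, which is
perpendicular to the projection sphere and is punctured by the two strands.

\begin{theorem}\label{links}
If $L$ is a hyperbolic fully augmented link, then $S^3-L$ has a fibered regular
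cover with deck group $\ZZ/2$ or $(\ZZ/2)^2$. In particular,
$$d(S^3-L)\leq 4.$$
\end{theorem}

The cover is constructed in Section~\ref{S:links}. It is not claimed that four
is the best constant for links. Polyhedra with finite vertices are not treated
in this paper, and whether $d$ is bounded for compact right-angled polyhedra is
left open.

The last result identifies the property of the defining graph which is
responsible for Theorem~\ref{polyhedra}. Let $\Delta$ be a finite connected
bipartite graph with $n$ vertices, whose parts $\BB$ and $\WW$ each have at
least two elements. The right-angled Coxeter group $\Gamma(\Delta)$ is generated
by an involution for each vertex, with adjacent vertices commuting. Let
$K(\Delta)$ be the kernel of the map $\Gamma(\Delta)\to(\ZZ/2)^2$ sending $\BB$
to $(1,0)$ and $\WW$ to $(0,1)$. A group \textit{fibers algebraically} if it
maps onto $\ZZ$ with finitely generated kernel.

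Take indeterminates $x_i$ for $i\in\BB$ and $y_j$ for $j\in\WW$. Let $R(\Delta)$
be the matrix with a row for each edge and two columns for each vertex, in which
the row of the edge $ij$ has entries $(1,y_j)$ in the columns of $i$, entries
$(1,x_i)$ in the columns of $j$, and zeros elsewhere. Up to scaling rows and
columns, this is the Jacobian of the functions $p_i\cdot q_j$ of vectors
$p_i,q_j\in\CC^2$. So a set of its rows is independent exactly when the
corresponding entries of a generic $\BB\times\WW$ matrix of rank two are
algebraically independent. The rank of $R(\Delta)$ is therefore at most $2n-4$.
The graph $\Delta$ is \textit{rigid} if the rank equals $2n-4$. This is the
$(2,2)$--rigidity of Kalai, Nevo and Novik \cite{knn}.

\begin{theorem}\label{bipartite}
The group $K(\Delta)$ fibers algebraically if and only if $\Delta$ is rigid.
\end{theorem}

Let $\Lambda(m,k)$ be the incidence graph between the elements and the
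$k$--element subsets of $\{1,\dots,m\}$. For $k\geq3$ and $m>2k-1$, these are
the graphs of Jankiewicz and Miri mentioned in the introduction.

\begin{corollary}\label{cones}
If $3\leq k<m$, then $K(\Lambda(m,k))$ fibers algebraically. Hence so does the
commutator subgroup of $\Gamma(\Lambda(m,k))$.
\end{corollary}

Theorem~\ref{bipartite} and Corollary~\ref{cones} will be proved in
Section~\ref{S:bipartite}.

\section{A fibering criterion for unions of blocks}\label{S:criterion}

The manifolds in Theorems~\ref{polyhedra} and \ref{links} will be cut into
pieces which carry height functions. The differentials of these functions fit
together to give a closed $1$--form whose zeros are confined to solid tori, and
a second closed form then removes the zeros. Perturbations of this kind are well
known. They are used to make horizontal curves transverse to a fibration in
\cite{deblois}, and to eliminate the guts of a surface in
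\cite{agolcriteria, agolchainmail}.

The pieces are defined as follows. Let $G$ be a finite connected graph and $z$ a
real function on its vertices which takes different values at the two ends of
each edge. Direct the edges upward, and suppose that there is a unique source
$s$ and a unique sink $t$. Write $S^2=\CC\cup\{\infty\}$ and
$$Z=S^2\times[z(s),z(t)].$$
For each vertex $v$ choose a \textit{plate} $D_v\times\{z(v)\}$, where
$D_s=D_t=S^2$ and every other $D_v$ is a closed round disk in $\CC$. For each
edge $e$ from $u$ to $v$ choose a \textit{tube} $d_e\times[z(u),z(v)]$, where
$d_e$ is a closed round disk in the interior of $D_u\cap D_v$. Suppose that the
plates are disjoint, that the tubes are disjoint, and that each tube meets the
plates only in its two end disks.

Cut $Z$ open along the plates other than those of $s$ and $t$. Each such plate
is thereby replaced by an upper copy and a lower copy, joined along the
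\textit{rim} $c_v=\partial D_v\times\{z(v)\}$. Then remove the tubes and take
the closure. The resulting compact $3$--manifold $N$ is a \textit{block}.

The boundary of $N$ consists of a vertical annulus $A_e$ for each edge and a
surface $\Sigma_v$ for each vertex. The surface $\Sigma_v$ is a sphere with one
hole for each edge at $v$. Its \textit{floor} is the part which has $N$ above
it, and its \textit{ceiling} is the part which has $N$ below it. Thus $\Sigma_s$
is all floor and $\Sigma_t$ is all ceiling. For every other vertex, the rim
separates the floor, which contains the holes of the outgoing edges, from the
ceiling, which contains the holes of the incoming edges. Replacing $z$ by $-z$
gives a block $\overline N$ with the same underlying manifold, in which floors
and ceilings are exchanged.

Suppose that a connected manifold $M$ is obtained from finitely many blocks by
identifying all of the surfaces $\Sigma_v$ in pairs by diffeomorphisms. The
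gluing is \textit{admissible} if each resulting surface $\Sigma\subset M$
contains a finite family of disjoint annuli $S^1\times[0,1]$ such that:
\begin{enumerate}
\item Each annulus lies in the interior of $\Sigma$ or is a collar of a boundary
component.
\item Each rim, from either side of $\Sigma$, is a circle $S^1\times\{u\}$ with
$0<u<1$ in one of the annuli.
\item Outside the annuli, floor is glued to ceiling.
\end{enumerate}
The cores of the annuli are the \textit{exceptional curves} of the gluing.

\begin{proposition}\label{criterion}
Let $M$ be an admissible gluing of blocks, and let $M'$ be a connected finite
cover of $M$. If every component of the preimage of every exceptional curve has
infinite order in $H_1(M';\ZZ)$, then $M'$ is fibered.
\end{proposition}

The proof needs a normal form for the height function $h\colon N\to\RR$ of a
block, which is the projection to the second factor of $Z$. Call a smooth
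function $\sigma\colon\Sigma_v\to\RR$ a \textit{sign function} if it vanishes
exactly on the rim, has $0$ as a regular value, is non-negative on the floor,
and is non-positive on the ceiling.

\begin{lemma}\label{collar}
A block has a smooth structure, with corners along the $\partial\Sigma_v$, in
which $h$ is smooth, $h$ has no critical points off the rims, and $h|_{A_e}$ has
no critical points. For any sign function $\sigma$ on $\Sigma_v$ there is a
collar $\Sigma_v\times[0,\delta]$ on which
$$h(x,r)=z(v)+r\,\sigma(x).$$
\end{lemma}

\begin{proof}
Away from the rims, use the smooth structure of $Z$. Near $c_v$, let $\theta$ be
the angle about the center of $D_v$, and let $u$ be the signed distance in $\CC$
from $\partial D_v$, taken positive inside $D_v$. In each half-plane of constant
$\theta$, the cut is along $\{u\geq0,\ h=z(v)\}$. So there are coordinates
$(\theta,\xi,r)$ on the block near $c_v$, with $r\geq0$, defined by
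$$u+i\bigl(h-z(v)\bigr)=(\xi+ir)^2.$$
Declare these to be smooth. In these coordinates $\Sigma_v=\{r=0\}$ and
$h=z(v)+2\xi r$. This proves the first statement.

Extend the coordinates near the rim to a collar of $\Sigma_v$. On this collar
$h=z(v)+r\,g(x,r)$ for a smooth function $g$ which equals $2\xi$ near the rim.
Since $h$ is constant on $\Sigma_v$ and has no critical points off the rim,
$g(\cdot,0)$ is a sign function. The quotient of two sign functions is smooth
and positive. Hence $g(x,r)/\sigma(x)$ is smooth and positive for small $r$.
Replacing $r$ by $r\,g(x,r)/\sigma(x)$ and shrinking the collar gives the
required form.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Let $\Sigma\subset M$ be one of the gluing surfaces and $U\subset\Sigma$ the
union of its annuli. Choose sign functions $\sigma$ and $\sigma'$ for the two
sides of $\Sigma$ which take the values $\pm1$ on a neighborhood of the closure
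of $\Sigma-U$, and which depend only on the $[0,1]$ coordinate in each annulus.
This is possible by conditions (1) and (2). By condition (3),
$\sigma+\sigma'=0$ on that neighborhood.

The collars of Lemma~\ref{collar} form a product neighborhood
$\Sigma\times[-\delta,\delta]$ in $M$. Take $\delta$ so small that these
neighborhoods are disjoint for different $\Sigma$. Up to additive constants, the
height functions are $r\sigma$ for $r\geq0$ and $-r\sigma'$ for $r\leq0$. Choose
a smooth function $\mu(r)$ which equals $|r|$ for $|r|\geq\delta/2$, and set
$$H(x,r)=r\,\frac{\sigma(x)-\sigma'(x)}{2}
+\mu(r)\,\frac{\sigma(x)+\sigma'(x)}{2}.$$
Then $dH=dh$ for $|r|\geq\delta/2$. So there is a smooth closed $1$--form
$\alpha$ on $M$ which equals $dH$ on each product neighborhood and $dh$
elsewhere.

Let $V\subset M$ be the union of all the sets $U\times[-\delta,\delta]$. It is a
disjoint union of solid tori whose cores are the exceptional curves. Let
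$\theta$ denote the $S^1$ coordinate on each of them. The vector field
$\partial_\theta$ is tangent to $\partial M$ along $V\cap\partial M$, and
$$\alpha(\partial_\theta)=0\quad\text{on }V.$$
On the closure of $M-V$, neither $\alpha$ nor its restriction to $\partial M$
vanishes. Indeed, near each point of this set, either $\alpha=dh$ and the point
is not on a rim, or $\alpha=\pm dr$.

Pull $\alpha$, $V$ and $d\theta$ back to $M'$, keeping the same notation. The
components $V_1,\dots,V_l$ of $V$ are solid tori, and by hypothesis their cores
are non-zero in $H_1(M';\RR)$. A real vector space is not a finite union of
hyperplanes, so there is a closed $1$--form $\eta$ on $M'$ with non-zero
integral over every core. On $V_k$ it can be written $\eta=a_k\,d\theta+dg_k$
with $a_k\neq0$. Extend the $g_k$ to a smooth function on $M'$ and subtract its
differential, so that $\eta=a_k\,d\theta$ on $V_k$.

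Consider $\omega=\alpha+\epsilon\eta$ with $\epsilon>0$. On $V_k$,
$$\omega(\partial_\theta)=\epsilon a_k\neq0,$$
so neither $\omega$ nor its restriction to $\partial M'$ vanishes there. By
compactness, the same holds on the closure of $M'-V$ when $\epsilon$ is small.

The proof is finished by Tischler's argument \cite{tischler}. A small closed
perturbation of $\omega$ has rational periods and is still nonsingular on $M'$
and on $\partial M'$. Integrating a multiple of it gives a map $M'\to S^1$ which
is a submersion on $M'$ and on $\partial M'$. By Ehresmann's theorem, this map
is a fiber bundle.
\end{proof}

\section{Fibered covers for ideal right-angled polyhedra}\label{S:polyhedra}

Let $\PP$ be an ideal right-angled polyhedron. Remove small horoball
neighborhoods of its vertices to obtain a compact ball $\PP_0$. The boundary of
$\PP_0$ consists of the truncated black and white faces together with one
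rectangle for each vertex of $\PP$. Let $N(\PP)$ be the double of $\PP_0$ along
the white faces. Then $M(\PP)$ is the double of $N(\PP)$ along the doubled black
faces. The technique of keeping mirrors on the faces of one color and treating
the other faces as boundary was used by Atkinson to estimate volumes
\cite{atkinson}.

It will be shown that $N(\PP)$ is always a block. The key result is the
existence of visibility representations of planar graphs, due to Rosenstiehl and
Tarjan \cite{rt} and to Tamassia and Tollis \cite{tt}:

\begin{theorem}[Rosenstiehl--Tarjan, Tamassia--Tollis]\label{visibility}
Let $G$ be a $2$--connected plane graph and $st$ an edge of its outer face. Then
$G$ can be drawn in the plane, with the given cyclic order of the edges at each
vertex, so that the vertices are disjoint horizontal segments and each edge is a
vertical segment which joins the segments of its endpoints and meets no other
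horizontal segment. When the edges are directed upward, $s$ is the only source
and $t$ is the only sink.
\end{theorem}

Let $G(\PP)$ be the graph with a vertex for each black face of $\PP$, and with
an edge for each vertex of $\PP$ joining the two black faces at that vertex.

\begin{lemma}\label{isblock}
The manifold $N(\PP)$ is homeomorphic to a block with graph $G(\PP)$ whose source
and sink are adjacent. The homeomorphism takes the double of the black face $v$
to $\Sigma_v$.
\end{lemma}

\begin{proof}
The graph $G=G(\PP)$ embeds in $\partial\PP_0$ so that the black faces and the
rectangles form a regular neighborhood of it. The complementary regions are the
white faces. They are disks, so $G$ is connected. By convexity, a white face and
a black face of $\PP$ share at most one edge, so every face of $G$ is bounded by
a simple cycle. Hence $G$ is $2$--connected.

Choose an edge $st$, take a face containing it to be the outer face, and draw
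$G$ as in Theorem~\ref{visibility} in the plane $\RR\times\RR\subset\CC\times\RR$.
Write the segment of $v$ as $I_v\times\{z(v)\}$. After slightly lengthening the
horizontal segments and shifting the vertical ones, the edges have distinct
abscissae and end in the interiors of the horizontal segments. For $v\neq s,t$,
let $D_v\subset\CC$ be the disk with diameter $I_v$. Let $d_e$ be a small disk
centered at the abscissa of $e$. These data define a block $N$, which is
invariant under complex conjugation in $S^2$.

Let $N_+$ be the part of $N$ lying over the closed upper hemisphere. It is
obtained from a ball by cutting along half-disks whose diameters lie in the
boundary, and then removing half-tubes, each of which meets the boundary in a
disk. So $N_+$ is a ball. In its boundary, the disks $\Sigma_v\cap N_+$ and the
rectangles $A_e\cap N_+$ form a regular neighborhood of a copy of $G$, with the
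same cyclic orders as in $\partial\PP_0$. The rest of $\partial N_+$ is the
fixed set of conjugation. Hence there is a homeomorphism
$\partial\PP_0\to\partial N_+$ which takes each black face $v$ to
$\Sigma_v\cap N_+$ and takes the white faces to the fixed set. Extending it over
the balls and doubling proves the lemma.
\end{proof}

\begin{lemma}\label{rims}
If the source and sink of a block $N$ are adjacent, then every rim has infinite
order in $H_1(N;\ZZ)$.
\end{lemma}

\begin{proof}
Cap off the two boundary spheres of $Z$ with balls to obtain $S^3$. These two
balls, the other plates slightly thickened, and the tubes form a regular
neighborhood of an embedded copy of $G$. The exterior of this graph is $N$, and
the core of $A_e$ is a meridian of $e$.

Let $v\neq s,t$. There is a directed path from $s$ to $t$ through $v$. Together
with the edge $st$ it forms a simple cycle $C\subset G$, which contains exactly
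one incoming edge at $v$. The ceiling of $\Sigma_v$ is a homology from $c_v$ to
a sum of meridians, one for each incoming edge at $v$. Hence $c_v$ has linking
number $\pm1$ with $C$. Linking number with $C$ is a homomorphism
$H_1(N;\ZZ)\to\ZZ$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{polyhedra}]
Identify $N(\PP)$ with the block $N$ of Lemma~\ref{isblock}. Then $M(\PP)$ is
obtained by gluing $N$ to $\overline N$ by the identity on each $\Sigma_v$. The
rims of the two sides coincide, and each floor is glued to a ceiling. So the
gluing is admissible, and the rims may be taken as the exceptional curves. The
double $M(\PP)$ retracts onto $N$, so by Lemma~\ref{rims} every rim has infinite
order in $H_1(M(\PP);\ZZ)$. By Proposition~\ref{criterion}, $M(\PP)$ is fibered.

The reflections in two adjacent faces of $\PP$ generate a group of order four.
This group acts freely on the cosets of any torsion-free subgroup of
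$\Gamma(\PP)$. So the degree of every finite manifold cover of
$\HH^3/\Gamma(\PP)$ is a multiple of four.
\end{proof}

\section{Fibered covers for fully augmented links}\label{S:links}

In this section Theorem~\ref{links} will be proved. Let $L$ be a hyperbolic
fully augmented link with exterior $X$, and let $L_0\subset L$ be the union of
the components which are not crossing circles. Each crossing disk meets $X$ in a
pair of pants. Two boundary curves of this pair of pants are meridians of $L_0$,
and the third is a longitude of the crossing circle. The following description
of $X$ is due to Agol and D.~Thurston \cite[Appendix]{lackenby}. See also
\cite[Section 2]{purcell}.

\begin{theorem}[Agol--Thurston]\label{decomposition}
There is an ideal right-angled polyhedron $\PP$ with triangular black faces such
that cutting $X$ along the crossing disks gives $N(\PP)$. The two sides of each
crossing disk are doubles of black faces.
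\end{theorem}

Two conditions have to be arranged before Proposition~\ref{criterion} applies.
Floors must be glued to ceilings, and the exceptional curves must be non-zero in
rational homology. Each condition will cost at most a double cover.

\begin{lemma}\label{firstcover}
There is a connected cover $X_1\to X$ of degree at most two which is an
admissible gluing of blocks, and in which each exceptional curve is isotopic to
a lift of a boundary curve of a punctured crossing disk.
\end{lemma}

\begin{proof}
By Theorem~\ref{decomposition} and Lemma~\ref{isblock}, $X$ is obtained from a
block $N$ with a trivalent graph by identifying the surfaces $\Sigma_v$ in
pairs. Each $\Sigma_v$ is a pair of pants. If it has a rim, the rim separates
one hole from the other two, so it is parallel to the boundary. Choose disjoint
collars of the three boundary curves of $\Sigma_v$ so that the rim, if there is
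one, is the middle circle of a collar. The complement of the collars lies
entirely in the floor or entirely in the ceiling. Call $\Sigma_v$
\textit{positive} in the first case and \textit{negative} in the second.

After an isotopy, the gluing maps take collars to collars and preserve their
product structures. Call a crossing disk \textit{good} if one of its sides is
positive and the other negative, and \textit{bad} otherwise. If every crossing
disk is good, the gluing is admissible with the collars as annuli, and $X_1=X$
will do.

Otherwise, let $X_1$ be the double cover defined by mod $2$ intersection number
with the union of the bad disks. It is built from two copies of $N$. At a good
disk each copy is glued to itself, and at a bad disk each copy is glued to the
other. Give the second copy the block structure $\overline N$. This exchanges
positive and negative in that copy, so every identification now joins a positive
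surface to a negative one. The gluing is again admissible with the collars as
annuli.
\end{proof}

A longitude of a crossing circle can be null-homologous in $X$. This happens
when the two strands belong to the same component and pass through the disk in
opposite directions. Let $X_2\to X$ be the double cover defined by mod $2$
linking number with $L_0$. The next lemma is proved with a variant of the
classical Fox and Dehn colorings of a link diagram.

\begin{lemma}\label{secondcover}
If $\gamma$ is a boundary curve of a punctured crossing disk, then each
component of the preimage of $\gamma$ has infinite order in $H_1(X_2;\ZZ)$.
\end{lemma}

\begin{proof}
A meridian already has infinite order in $H_1(X;\ZZ)$, so only the longitudes of
the crossing circles need to be considered. A representation
$\rho\colon\pi_1X\to\mathrm{Isom}(\RR)$ will be constructed which takes the
meridians of $L_0$ to reflections, the meridians of the crossing circles to
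translations, and the longitudes of the crossing circles to non-trivial
translations. Then $\rho$ restricts to a homomorphism from $\pi_1X_2$ to the
translation group $\RR$. This homomorphism is non-zero on every
$\pi_1X$--conjugate of such a longitude, which proves the lemma.

Enclose each crossing circle in a box, together with the remaining crossing of
its twist region if there is one. Regard the two strands as running from the
bottom of the box to the top. There are no crossings outside the boxes, so the
boxes and the arcs between them form a $4$--valent graph in the projection
sphere. The regions to the left and to the right of a box are different.
Otherwise an arc in that region would join the two points where the crossing
circle meets the sphere. The crossing circle would then bound a disk over this
arc with interior disjoint from $L$, which is impossible for a hyperbolic link.

Assign distinct real numbers to the regions of the graph. Label each edge by the
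sum of the numbers on its two sides. Suppose that the regions to the left,
right, bottom and top of a box have numbers $w_1,w_2,w_3,w_4$. The left and
right strands have labels
$$(a,b)=(w_1+w_3,\ w_2+w_3),\qquad (a',b')=(w_1+w_4,\ w_2+w_4)$$
at the bottom and at the top respectively. Hence
\begin{equation}\label{difference}
a-b=a'-b'=w_1-w_2\neq0.
\end{equation}

Send the Wirtinger generator of an arc labeled $a$ to the reflection
$r_a(x)=2a-x$. It must be checked that this assignment extends over each box. At
a crossing of the two strands, the Wirtinger relation changes the pair of labels
$(a,b)$ to $(2a-b,\,a)$ or to $(b,\,2b-a)$. In either case the same number is
added to both labels. The crossing circle is drawn with two arcs: a long arc
which passes over both strands, and a short arc lying between its two
undercrossings. Assign any translation $T$ to the long arc and $T^{-1}$ to the
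short arc. A reflection conjugates $T$ to $T^{-1}$, so the relations at the two
undercrossings hold. The relations at the two overcrossings add the same number
to the labels of both strands, and this number can be prescribed by the choice
of $T$. By \eqref{difference}, $T$ can be chosen so that the labels $(a,b)$ at
the bottom of the box become $(a',b')$ at the top. This defines $\rho$.

The longitude of the crossing circle is freely homotopic to a loop around the
two strands at the bottom of the box. Its image is therefore conjugate to
$(r_ar_b)^{\pm1}$, which is a translation by $\pm2(a-b)$. This is non-trivial by
\eqref{difference}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{links}]
Let $X'$ be the cover of $X$ with fundamental group $\pi_1X_1\cap\pi_1X_2$. It
is regular, with deck group $\ZZ/2$ or $(\ZZ/2)^2$. Let $\gamma'\subset X'$ be a
component of the preimage of an exceptional curve of $X_1$. By
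Lemma~\ref{firstcover}, the image of its class in $H_1(X_2;\ZZ)$ is a non-zero
multiple of one of the classes in Lemma~\ref{secondcover}. So $\gamma'$ has
infinite order in $H_1(X';\ZZ)$. Proposition~\ref{criterion}, applied to the
cover $X'\to X_1$, shows that $X'$ is fibered.
\end{proof}

\section{Algebraic fibrations for bipartite graphs}\label{S:bipartite}

The proof of Theorem~\ref{bipartite} uses Bernstein's description of the
independent sets of entries in a rank two matrix \cite{bernstein}. A cycle in a
directed graph is \textit{alternating} if the directions of its edges alternate
around it.

\begin{theorem}[Bernstein]\label{bernstein}
The rows of $R(\Delta)$ indexed by a set $E_0$ of edges are linearly independent
if and only if $E_0$ has an orientation with no directed cycle and no
alternating cycle.
\end{theorem}

Throughout this section, $i$ denotes an element of $\BB$ and $j$ an element of
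$\WW$. The group $K=K(\Delta)$ acts freely on the Davis complex of
$\Gamma(\Delta)$. The quotient is a square complex $Y$ with $\pi_1Y=K$, which is
also used in \cite{jm}. It has four vertices $(\epsilon,\delta)\in\{0,1\}^2$.
For each $i$ there are edges $a_{i,\delta}$ from $(0,\delta)$ to $(1,\delta)$,
labeled $i$. For each $j$ there are edges $b_{\epsilon,j}$ from $(\epsilon,0)$
to $(\epsilon,1)$, labeled $j$. For each edge $ij$ of $\Delta$ there is one
square, with boundary
$$a_{i,0}\;b_{1,j}\;a_{i,1}^{-1}\;b_{0,j}^{-1}.$$

The two implications of Theorem~\ref{bipartite} will be proved separately. The
first uses the Morse theory of Bestvina and Brady \cite{bb}. Unlike the Morse
functions of \cite{jnw}, the one used here is not affine on the squares of $Y$,
and only its descending links are shown to be connected.

\begin{proposition}\label{sufficient}
If $\Delta$ is rigid, then $K$ fibers algebraically.
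\end{proposition}

\begin{proof}
Choose a set $E_0$ of $2n-4$ edges with independent rows, and orient it as in
Theorem~\ref{bernstein}. Since there is no directed cycle, there is a bijection
$\tau$ from the vertices of $\Delta$ to $\{2,4,\dots,2n\}$ which increases along
each edge of $E_0$. Let $E_+$ be the set of edges $ij$ of $\Delta$ with
$\tau(i)>\tau(j)$, and let $E_-$ be the set of remaining edges. A cycle in
$E_0\cap E_+$ or in $E_0\cap E_-$ would be alternating, so both of these sets
are forests. Let $s$ and $t$ be the vertices with $\tau(s)=2$ and $\tau(t)=2n$.

Put $p=2n-1$ and $q=3$, and define a $1$--cochain on $Y$ by
\begin{align*}
a_{i,0}&\mapsto\tau(i)-p, & b_{1,j}&\mapsto p-\tau(j),\\
b_{0,j}&\mapsto q-\tau(j), & a_{i,1}&\mapsto\tau(i)-q.
\end{align*}
In the square of $ij$, both paths from $(0,0)$ to $(1,1)$ have value
$\tau(i)-\tau(j)$. So this is a cocycle, and it defines a homomorphism
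$\phi\colon K\to\ZZ$. Divide each square into two triangles along the diagonal
from $(0,0)$ to $(1,1)$. Integrate the cocycle over the vertices of the
universal cover $\widetilde Y$, and extend affinely over the triangles. The
result is a $\phi$--equivariant function $f\colon\widetilde Y\to\RR$ which is
integer valued on the vertices and is non-constant on each edge and diagonal. It
is therefore a Morse function in the sense of \cite{bb}. The descending link of
a vertex is the part of its link coming from the simplices on which $f$ is
largest at that vertex. There are four cases.

Along the edge labeled $v$ leaving a vertex of type $(1,0)$, the function $f$
changes by $p-\tau(v)$. Only the edge labeled $t$ descends, so the descending
link is a point. Along the edge labeled $v$ leaving a vertex of type $(0,1)$,
the change is $\tau(v)-q$. Only the edge labeled $s$ descends, and the
descending link is again a point.

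At a vertex of type $(1,1)$, the descending edges of $Y$ are those with labels
in
$$V_+=(\BB-\{s\})\cup(\WW-\{t\}).$$
The diagonal of the square of $ij$ descends exactly when $ij\in E_+$. In that
case $i$ and $j$ lie in $V_+$, so both triangles of the square descend. Hence
the descending link is a subdivision of the graph $(V_+,E_+)$. In the same way,
the descending link at a vertex of type $(0,0)$ is a subdivision of
$(V_-,E_-)$, where
$$V_-=(\BB-\{t\})\cup(\WW-\{s\}).$$

Each of $s$ and $t$ is missing from exactly one of $V_+$ and $V_-$. So the two
forests $(V_\pm,\,E_0\cap E_\pm)$ have $2n-2$ vertices and $2n-4$ edges between
them, and therefore two components between them. Neither is empty, so both are
connected. It follows that every descending link is non-empty and connected.

Since the descending links are non-empty, $f$ is unbounded below, and so
$\phi\neq0$. By the Morse lemma of \cite{bb}, $\widetilde Y$ is obtained up to
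homotopy from $f^{-1}(-\infty,0]$ by successively coning off descending links.
Coning off a non-empty connected set does not change the set of components.
Hence $f^{-1}(-\infty,0]$ is connected. This says that $[-\phi]$ lies in the
Bieri--Neumann--Strebel invariant $\Sigma^1(K)$.

The terms involving $p$ and $q$ form a coboundary, so $\phi$ is also represented
by the cocycle $a_{i,\delta}\mapsto\tau(i)$, $b_{\epsilon,j}\mapsto-\tau(j)$.
The label-preserving involution of $Y$ given by
$(\epsilon,\delta)\mapsto(1-\epsilon,1-\delta)$ reverses the direction of every
edge, so it negates this cocycle. Thus an automorphism of $K$ takes $-\phi$ to
$\phi$, and $[\phi]\in\Sigma^1(K)$ as well. A non-zero homomorphism to $\ZZ$ has
finitely generated kernel when both it and its negative lie in $\Sigma^1$
\cite[Theorem B1]{bns}. This proves the proposition.
\end{proof}

\begin{proposition}\label{necessary}
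If $K$ fibers algebraically, then $\Delta$ is rigid.
\end{proposition}

\begin{proof}
Let $\phi\colon K\to\ZZ$ be an epimorphism with finitely generated kernel, and
represent it by an integral cocycle $c$ on $Y$. For every edge $ij$ of $\Delta$,
$$c(a_{i,1})-c(a_{i,0})=c(b_{1,j})-c(b_{0,j}).$$
Since $\Delta$ is connected, all of these differences are equal. Subtracting a
multiple of the coboundary of the vertex $(1,1)$ makes them zero. So it may be
assumed that $c(a_{i,\delta})=\beta_i$ and $c(b_{\epsilon,j})=\omega_j$ for
integers $\beta_i$ and $\omega_j$.

Consider the cellular chain complex of the infinite cyclic cover of $Y$
determined by $\phi$. Let $T$ generate the deck group, and extend scalars from
$\QQ[T^{\pm1}]$ to $\QQ(T)$. The cover has finite dimensional rational homology
in degrees $0$ and $1$, so the resulting complex is exact in those degrees. Its
chain groups in those degrees have dimensions $4$ and $2n$. Hence the boundary
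map in degree $2$ has rank $2n-4$. This map takes the square of $ij$ to
$$a_{i,0}-T^{\omega_j}a_{i,1}-b_{0,j}+T^{\beta_i}b_{1,j}.$$
Up to the signs of the columns, its matrix is $R(\Delta)$ evaluated at
$x_i=T^{\beta_i}$ and $y_j=T^{\omega_j}$. Evaluation cannot increase rank, so
$R(\Delta)$ has rank $2n-4$.
\end{proof}

Propositions~\ref{sufficient} and \ref{necessary} together prove
Theorem~\ref{bipartite}.

\begin{proof}[Proof of Corollary~\ref{cones}]
Adding a vertex with at least two neighbors to a rigid graph gives a rigid
graph. Indeed, the old rows vanish in the two new columns, while two of the new
rows form an invertible $2\times2$ matrix there.

The graph $\Lambda(4,3)$ is the adjacency graph of the faces of the regular
ideal octahedron, so it is rigid by Theorem~\ref{polyhedra} and
Proposition~\ref{necessary}. The graph $\Lambda(k+1,k)$ is a complete bipartite
graph with a perfect matching removed. For $k\geq4$ it is obtained from
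$\Lambda(k,k-1)$ by adding two vertices, each with $k$ neighbors, so it is
rigid. For $m>k+1$, the graph $\Lambda(m,k)$ is obtained from $\Lambda(m-1,k)$
by first adding the subsets which contain $m$, each with $k-1\geq2$ neighbors,
and then adding the element $m$. By induction $\Lambda(m,k)$ is rigid, and
Theorem~\ref{bipartite} applies. The commutator subgroup has finite index in
$K(\Lambda(m,k))$, so it also fibers algebraically.
\end{proof}

Theorem~\ref{bipartite} also gives a second proof of Theorem~\ref{polyhedra}. If
an ideal right-angled polyhedron has $n$ faces, then the adjacency graph of its
faces is planar and bipartite and has $2n-4$ edges. Kalai, Nevo and Novik proved
that the rows of $R(\Delta)$ are independent for every planar bipartite graph
\cite{knn}, so this graph is rigid. Hence $\pi_1M(\PP)$ fibers algebraically,
and $M(\PP)$ is fibered by the theorem of Stallings \cite{stallings}.

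\begin{thebibliography}{99}

\bibitem{agolcriteria} I.~Agol, \textit{Criteria for virtual fibering},
J. Topol. \textbf{1} (2008), 269--284.

\bibitem{agolhaken} I.~Agol, \textit{The virtual Haken conjecture}, with an
appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013),
1045--1087.

\bibitem{agolchainmail} I.~Agol, \textit{Chainmail links and L-spaces},
arXiv:2306.10918.

\bibitem{atkinson} C.~K. Atkinson, \textit{Volume estimates for equiangular
hyperbolic Coxeter polyhedra}, Algebr. Geom. Topol. \textbf{9} (2009),
1225--1254.

\bibitem{bernstein} D.~I. Bernstein, \textit{Completion of tree metrics and rank
2 matrices}, Linear Algebra Appl. \textbf{533} (2017), 1--13.

\bibitem{bb} M.~Bestvina and N.~Brady, \textit{Morse theory and finiteness
properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{bns} R.~Bieri, W.~D. Neumann and R.~Strebel, \textit{A geometric
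invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{cdw} E.~Chesebro, J.~DeBlois and H.~Wilton, \textit{Some virtually
special hyperbolic $3$--manifold groups}, Comment. Math. Helv. \textbf{87}
(2012), 727--787.

\bibitem{deblois} J.~DeBlois, \textit{On the doubled tetrus}, Geom. Dedicata
\textbf{144} (2010), 1--23.

\bibitem{girao} D.~Gir\~ao, \textit{On the fibration of augmented link
complements}, Geom. Dedicata \textbf{168} (2014), 207--220.

\bibitem{jm} K.~Jankiewicz and S.~Miri, \textit{Algebraic fiberings of
right-angled Coxeter groups on bipartite cone graphs}, arXiv:2610.37641.

\bibitem{jnw} K.~Jankiewicz, S.~Norin and D.~T. Wise, \textit{Virtually fibering
right-angled Coxeter groups}, J. Inst. Math. Jussieu \textbf{20} (2021),
957--987.

\bibitem{knn} G.~Kalai, E.~Nevo and I.~Novik, \textit{Bipartite rigidity},
Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545.

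\bibitem{lackenby} M.~Lackenby, \textit{The volume of hyperbolic alternating
link complements}, with an appendix by I.~Agol and D.~Thurston, Proc. London
Math. Soc. (3) \textbf{88} (2004), 204--224.

\bibitem{purcell} J.~S. Purcell, \textit{An introduction to fully augmented
links}, Interactions between hyperbolic geometry, quantum topology and number
theory, Contemp. Math. \textbf{541}, Amer. Math. Soc., 2011, 205--220.

\bibitem{rt} P.~Rosenstiehl and R.~E. Tarjan, \textit{Rectilinear planar layouts
and bipolar orientations of planar graphs}, Discrete Comput. Geom. \textbf{1}
(1986), 343--353.

\bibitem{stallings} J.~Stallings, \textit{On fibering certain $3$--manifolds},
Topology of $3$--manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem{tt} R.~Tamassia and I.~G. Tollis, \textit{A unified approach to
visibility representations of planar graphs}, Discrete Comput. Geom. \textbf{1}
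(1986), 321--341.

\bibitem{thurston} W.~P. Thurston, \textit{Three-dimensional manifolds, Kleinian
groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6}
(1982), 357--381.

\bibitem{tischler} D.~Tischler, \textit{On fibering certain foliated manifolds
over $S^1$}, Topology \textbf{9} (1970), 153--154.

\bibitem{wise} D.~T. Wise, \textit{The structure of groups with a quasiconvex
hierarchy}, Ann. of Math. Stud. \textbf{209}, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
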